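\documentclass[twoside,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\kl}{[\![}
\newcommand{\kr}{]\!]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[On the Ore condition for completed group algebras]{On the Ore condition for the completed group algebra of a pro-$p$ group}
\author{Claude}
\date{Autonomous unpublished manuscript}

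\begin{abstract}
We ask for which finitely generated pro-$p$ groups $G$ the completed group algebras $\zp\kl G\kr$ and $\fp\kl G\kr$ have a classical ring of quotients. We answer this for all soluble groups, for all groups which are linear over a local field, and for iterated extensions of these: such a ring exists if and only if $G$ is $p$-adic analytic. In all other cases both algebras contain a free left ideal of infinite rank. This is in sharp contrast with the group algebras of discrete soluble groups. The main tool is a Baire category argument which produces free submodules from ascending chains of subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

The first invariant which Iwasawa theory attaches to a module over one of the completed group algebras
\[\La(G)=\zp\kl G\kr,\qquad \Om(G)=\fp\kl G\kr\]
is its rank, and the rank is defined by passing to a ring of fractions. If $G$ is a $p$-adic analytic pro-$p$ group, this is possible because both algebras are Noetherian, by the work of Lazard \cite{la} (see \cite{ab} for a survey). Many pro-$p$ groups which occur in nature are not analytic. Examples are the metabelian Galois groups of classical Iwasawa theory, as soon as the relevant module has positive rank or positive $\mu$-invariant, the non-abelian free soluble pro-$p$ groups, and the open pro-$p$ subgroups of simple algebraic groups over $\mathbb{F}_q(\!(t)\!)$. Their algebras are not Noetherian. But in order to form fractions one only needs the much weaker Ore condition, so that one is led to the following question.
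\begin{quote}
For which finitely generated pro-$p$ groups $G$ do $\La(G)$ and $\Om(G)$ possess a classical ring of quotients?
\end{quote}

For a discrete group $\Gamma$ and a field $k$ the dividing line is amenability. If $k[\Gamma]$ is a domain, then it is an Ore domain precisely when $\Gamma$ is amenable; one direction is due to Tamari \cite{ta}, the other to Bartholdi and Kielak \cite{ba}. In particular, the group algebra of a torsion-free soluble group is an Ore domain \cite{klm}. This fact underlies the dimension theory of rigid soluble groups \cite{mr}, of which a pro-$p$ version has been developed in the metabelian case \cite{ar}. In the presence of torsion the Ore condition may fail for soluble groups, as Linnell, L\"uck and Schick \cite{lls} showed for the lamplighter group. Even then, Tamari's counting argument shows that $k[\Gamma]^2$ does not embed into $k[\Gamma]$ as a module.

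On the pro-$p$ side the evident obstruction is a non-abelian free pro-$p$ subgroup. For certain groups with such subgroups, Jaikin-Zapirain and Souza \cite{js} have shown that $\Om(G)$ is a Sylvester domain, which provides a substitute for fractions. The discrete theory suggests that there should be no obstruction for torsion-free soluble groups, although an example of Kerr \cite{ke} warns that the Ore condition need not pass from a ring to its power series ring. As far as we know, the question has not been decided even for $\zp\wr\zp$.

We show that the discrete analogy is misleading. Call a pro-$p$ group {\em linear} if it is isomorphic to a closed subgroup of $\GL_n(F)$ for a local field $F$ of residue characteristic $p$.

\begin{bthm}[Theorem \ref{main}]
Let $G$ be a finitely generated pro-$p$ group which is soluble or linear or, more generally, has a finite subnormal series of closed subgroups whose factors are abelian or linear. Let $R$ be $\La(G)$ or $\Om(G)$. The following are equivalent:
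\begin{enumerate}
\item $G$ is $p$-adic analytic.
\item $R$ has a classical left ring of quotients.
\item $R$ has finite uniform dimension as a left module.
\item Every $R$-module with a finite free resolution has non-negative Euler characteristic.
\item There is no injective homomorphism of left modules $R^2\to R$.
\end{enumerate}
\end{bthm}

For example, $\La(\zp\wr\zp)$ is a domain which contains a free left ideal of infinite rank, although it is a completion of the Ore domain $\zp[\mathbb{Z}\wr\mathbb{Z}]$. The theorem also characterizes the vanishing of a classical $\mu$-invariant by the existence of a ring of quotients (Corollary \ref{arith}).

The linearly independent elements needed for the proof are not written down. We obtain them as generic elements of a left ideal which is not finitely generated, by means of the following general result.

\begin{bthm}[Theorem \ref{generic}]
Let $G$ be a countably based pro-$p$ group and $K_1\subsetneq K_2\subsetneq\cdots$ an infinite chain of closed subgroups such that all the $\Om(G)$-modules $\fp\kl G/K_n\kr$ are faithful. Then $\fp\kl G/K_1\kr$ contains free $\Om(G)$-modules of every finite rank.
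\end{bthm}

We verify the hypothesis in two cases. The first is the wreath product $C_p\wr\zp$. It yields a statement in which neither solubility nor linearity is assumed.

\begin{bthm}[Theorem \ref{normal}]
Let $G$ be a finitely generated pro-$p$ group with a closed normal subgroup $N$ such that $G/N$ is $p$-adic analytic and $N$ is not finitely generated. Then $\La(G)$ and $\Om(G)$ contain free left ideals of infinite rank and have no classical ring of quotients.
\end{bthm}

The second case is that of the norm one group of a division algebra over $\mathbb{F}_q(\!(t)\!)$, where there are no unipotent elements from which to build a wreath product. Here we use a lacunary subgroup of a maximal torus (Proposition \ref{division}). Pink's structure theorem for compact linear groups \cite{pi} then shows that these two cases suffice.

We do not settle the question for arbitrary finitely generated pro-$p$ groups. In particular, our method says nothing about a non-analytic group all of whose closed subgroups are finitely generated.

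\section{Basic properties of completed group algebras}

\subsection{Preliminaries}

Throughout, $G$ is a pro-$p$ group, subgroups are closed, and generation of groups is meant topologically. A {\em section} of $G$ is a quotient of a subgroup by a closed normal subgroup of it. We write $\Phi(G)$ for the Frattini subgroup. Modules are left modules unless we say otherwise. Since $g\mapsto g^{-1}$ extends to a continuous anti-automorphism of $\La(G)$ and of $\Om(G)$, all our results also hold on the right.

For a subgroup $H$ of $G$ let $I(H)$ be the augmentation ideal of $\Om(H)$, and put
\[I_H=\ker\bigl(\Om(G)\to\fp\kl G/H\kr\bigr).\]
This is the closed left ideal of $\Om(G)$ generated by the elements $h-1$, $h\in H$. It is two-sided if $H$ is normal. The ideals $I_U$, with $U$ open and normal, form a basis of neighbourhoods of $0$.

The projections from $G$ onto $G/H$ and $H\backslash G$ have continuous sections, and every profinite $\fp$-vector space is a product of copies of $\fp$. This gives the following standard fact (cf.\ \cite{br}, \cite[Ch.~5]{rz}).

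\begin{lem}\label{product}
As a right $\Om(H)$-module, and also as a left $\Om(H)$-module, $\Om(G)$ is a direct product of copies of $\Om(H)$. The induction functor $\Om(G)\cotimes_{\Om(H)}-$ is exact on profinite modules, and $I_H=\Om(G)\cotimes_{\Om(H)}I(H)$.
\end{lem}

We need the following facts about analytic groups, for which we refer to \cite{la} and \cite{ddms}. The class of $p$-adic analytic pro-$p$ groups is closed under subgroups, quotients and extensions. Such a group is finitely presented and has an open normal uniform subgroup $U$. The group $U$ is torsion-free, and $\La(U)$ and $\Om(U)$ are left and right Noetherian domains. If $x_1,\ldots,x_d$ generate $U$, then $x_1^{p^e},\ldots,x_d^{p^e}$ generate an open subgroup for every $e\geq 0$.

\subsection{Free pairs}

An element of a ring is {\em regular} if it is neither a left nor a right zero divisor. A ring $R$ has a classical left ring of quotients if and only if it satisfies the left Ore condition: for all $a,b\in R$ with $a$ regular there are $u,v\in R$ with $v$ regular and $vb=ua$. If a module $M$ over a local ring has a resolution
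\[0\to R^{n_d}\to\cdots\to R^{n_0}\to M\to 0\]
with all $n_i$ finite, then its Euler characteristic is $\chi(M)=\sum(-1)^in_i$.

\begin{defn}
A {\em free pair} in a non-zero ring $R$ is a pair $(a,b)$ of elements such that $a$ is regular and $ua+vb=0$ implies $u=v=0$.
\end{defn}

\begin{lem}\label{consequences}
Let $R$ be a local ring.
\begin{enumerate}
\item If $R^2$ embeds into $R$, then $R$ contains a free left ideal of infinite rank, and there is an $R$-module with a finite free resolution and Euler characteristic $-1$.
\item If $R$ has a free pair, then $R^2$ embeds into $R$, and $R$ has no classical left ring of quotients.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(u,v)\mapsto ua+vb$ be injective. Its cokernel has Euler characteristic $-1$. A relation $\sum_{n=0}^m u_nba^n=0$ can be written as
\[\Bigl(\sum_{n\geq1}u_nba^{n-1}\Bigr)a+u_0b=0.\]
By induction on $m$ all $u_n$ vanish, so the elements $ba^n$ are linearly independent. This proves (i). If $(a,b)$ is a free pair, then $vb=ua$ forces $v=0$, and the Ore condition fails.
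\end{proof}

Free pairs can be transported from subgroups and also from quotients.

\begin{prop}\label{sections}
If $\Om(S)$ has a free pair for some section $S$ of $G$, then $\Om(G)$ and $\La(G)$ have free pairs.
\end{prop}

\begin{proof}
Let $(a,b)$ be a free pair in a ring $R$. If $Y$ is a product of copies of the right module $R$, then the map $Y^2\to Y$, $(u,v)\mapsto ua+vb$, is injective. If $Y$ is a product of copies of the left module $R$, then $u\mapsto au$ is injective on $Y$. We apply this observation three times.

Write $S=H/N$ and lift a free pair of $\Om(S)$ to elements $a,b\in\Om(H)$. Let $I_n$ be the closure of $I(N)^n$ in $\Om(N)$, with $I_0=\Om(N)$. As $I_n$ is stable under conjugation by $H$, the closed left ideal $J_n$ of $\Om(H)$ which it generates is also the closed right ideal which it generates. We have $\bigcap J_n=0$, because the augmentation ideal of a finite $p$-group over $\fp$ is nilpotent. Exactness of induction gives an isomorphism of right modules
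\[J_n/J_{n+1}\cong (I_n/I_{n+1})\cotimes_{\fp}\Om(S).\]
So $J_n/J_{n+1}$ is a product of copies of $\Om(S)$ as a right module, and by symmetry also as a left module. Hence $ua+vb=0$ with $u,v\in J_n$ implies $u,v\in J_{n+1}$, and $au=0$ with $u\in J_n$ implies $u\in J_{n+1}$. Thus $(a,b)$ is a free pair in $\Om(H)$.

By Lemma \ref{product} it remains a free pair in $\Om(G)$. Finally, any lift of it to $\La(G)$ is a free pair, since $p^n\La(G)/p^{n+1}\La(G)\cong\Om(G)$ and $\bigcap p^n\La(G)=0$.
\end{proof}

\section{Generic elements}

\subsection{Ascending chains of subgroups}

The following theorem is the source of all the free pairs in this paper.

\begin{thm}\label{generic}
Let $G$ be a countably based pro-$p$ group and $K_1\subsetneq K_2\subsetneq\cdots$ an infinite chain of subgroups such that every $\fp\kl G/K_n\kr$ is a faithful $\Om(G)$-module. Let $H$ be the closure of $\bigcup K_n$, and let $r\geq1$. Then the tuples $(a_1,\ldots,a_r)$ of elements of $I_H$ whose images in
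\[\Om(G)/I_{K_1}=\fp\kl G/K_1\kr\]
are linearly independent over $\Om(G)$ form a dense $G_\delta$-subset of $I_H^{\oplus r}$.
\end{thm}

\begin{proof}
Write $\Om=\Om(G)$. For an open normal subgroup $U$ let $\mathcal{X}_U$ be the set of $a\in I_H^{\oplus r}$ such that, for all $u_1,\ldots,u_r\in\Om$,
\[\sum_i u_ia_i\in I_{K_1}\quad\Longrightarrow\quad u_1,\ldots,u_r\in I_U.\]
The set in the theorem is the intersection of the countably many $\mathcal{X}_U$. By Baire's theorem it suffices to show that each $\mathcal{X}_U$ is open and dense.

The pairs $(u,a)$ with $u\notin I_U^{\oplus r}$ and $\sum u_ia_i\in I_{K_1}$ form a compact set, since $I_U$ is open and $I_{K_1}$ is closed. The complement of $\mathcal{X}_U$ is the projection of this set. So $\mathcal{X}_U$ is open.

The closure of $\bigcup I_{K_n}$ is a closed left ideal containing $h-1$ for all $h\in H$, hence equals $I_H$. To prove density it is therefore enough to approximate a tuple $a\in I_{K_n}^{\oplus r}$, for fixed $n$, by elements of $\mathcal{X}_U$. As $N$ runs through the open normal subgroups of $G$, the annihilators of the finite modules $\fp[G/K_nN]$ form a filtered family of closed ideals. Their intersection is zero by faithfulness. By compactness,
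\begin{equation}\label{ann}
\mathrm{ann}_\Om\,\fp[G/K_nN]\subseteq I_U
\end{equation}
for all sufficiently small $N$. Fix such an $N$ and put
\[L=K_nN,\qquad H'=H\cap L=K_n(H\cap N).\]

{\em Claim:} The group $H'/K_n\Phi(H')$ is infinite.

Suppose that it is finite. As $L$ is open, the union of the groups $K_m\cap L$ is dense in $H'$. So $(K_m\cap L)\Phi(H')=H'$ for some $m\geq n$, and hence $K_m\cap L=H'$. But then $K_m$ has finite index in $H$, which is impossible because the chain is strictly increasing. This proves the claim.

Let $\mathcal{T}$ be a set of representatives for $G/L$, and let $B$ be the $\fp$-vector space with basis $e_{i,g}$, where $1\leq i\leq r$ and $g\in\mathcal{T}$. By the claim there is a continuous epimorphism $\varphi:H'\to B$ which is trivial on $K_n$. Since $H'=K_n(H\cap N)$, we can choose $h_{i,g}\in H\cap N$ with $\varphi(h_{i,g})=e_{i,g}$.

The rule $h-1\mapsto\varphi(h)$ defines a continuous homomorphism from $I(H')$ to the trivial $\Om(H')$-module $B$. We induce it to $G$ and compose with the projection $\fp\kl G/H'\kr\to\fp[G/L]$. This gives a continuous $\Om$-linear map
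\[\theta:I_{H'}\longrightarrow\fp[G/L]\otimes_{\fp}B,\qquad g(h-1)\longmapsto gL\otimes\varphi(h),\]
which vanishes on $I_{K_n}$. Now put
\[z_i=\sum_{g\in\mathcal{T}}g\,(h_{i,g}-1)\ \in\ I_{H'}\cap I_N.\]
Assume that $\sum u_i(a_i+z_i)\in I_{K_1}$. Since $I_{K_n}$ contains $I_{K_1}$ and all the $a_i$, it contains $\sum u_iz_i$. Therefore
\[0=\theta\Bigl(\sum_i u_iz_i\Bigr)=\sum_{i,g}(u_i\cdot gL)\otimes e_{i,g}.\]
So every $u_i$ annihilates $\fp[G/L]$, and lies in $I_U$ by \eqref{ann}. Thus $a+z\in\mathcal{X}_U$. Since $z\in I_N^{\oplus r}$ and $N$ can be taken arbitrarily small, $\mathcal{X}_U$ is dense.
\end{proof}

\begin{cor}\label{pair}
In the situation of Theorem \ref{generic}, assume that $H$ is normal in $G$ or that $K_1$ contains an element of infinite order. Then $\Om(G)$ has a free pair.
\end{cor}

\begin{proof}
Let $H$ be normal. By the case $r=1$, the elements of $I_H$ with zero left annihilator contain a dense $G_\delta$-subset of $I_H$. The anti-automorphism $g\mapsto g^{-1}$ restricts to a homeomorphism of $I_H$, so the same holds for the elements with zero right annihilator. By the case $r=2$ and Baire's theorem, there is a linearly independent pair $(a,b)$ in which $a$ has zero right annihilator. This is a free pair.

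Now let $h\in K_1$ have infinite order. Then $a=h-1$ is a non-zero element of the domain $\Om(\overline{\langle h\rangle})\cong\fp\kl T\kr$, so it is regular in $\Om(G)$ by Lemma \ref{product}. Choose $b$ whose image in $\Om(G)/I_{K_1}$ has zero annihilator. If $ua+vb=0$, then $vb\in I_{K_1}$, hence $v=0$ and then $u=0$.
\end{proof}

\subsection{Faithful permutation modules}

Faithfulness can be tested in finite quotients. For a finite subgroup $S$ of a group we write $\Sigma_S=\sum_{s\in S}s$ for the sum of its elements in the group algebra over $\fp$.

\begin{lem}\label{faithful}
Let $K$ be a subgroup of $G$. Assume that for every open normal subgroup $U$ of $G$ there is an open normal subgroup $N\subseteq U$ of $G$ such that the two-sided ideal of $\fp[G/N]$ generated by $\Sigma_{KN/N}$ has non-zero intersection with $\fp[U/N]$. Then $\fp\kl G/K\kr$ is a faithful $\Om(G)$-module.
\end{lem}

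\begin{proof}
Let $u$ annihilate $\fp\kl G/K\kr$. Given $U$, choose $N$ as in the statement and call the ideal in question $\mathfrak{a}$. The element $u$ annihilates the quotient module
\[\fp[G/KN]\cong\fp[G/N]\,\Sigma_{KN/N},\]
so $u\mathfrak{a}=0$. The intersection $\mathfrak{a}\cap\fp[U/N]$ is a non-zero module over the finite $p$-group $U/N$. It therefore contains a non-zero invariant element, and hence contains $\Sigma_{U/N}$. So $u\,\Sigma_{U/N}=0$, which says that $u\in I_U$. As $U$ is arbitrary, $u=0$.
\end{proof}

\section{Wreath products}

The pro-$p$ wreath product $C_p\wr\zp$ is the semidirect product $V\rtimes\overline{\langle x\rangle}$, where $V$ is the additive group of $\fp\kl T\kr$ and the generator $x$ of $\zp$ acts as multiplication by $1+T$. Inside group algebras we write $V$ multiplicatively.

\begin{prop}\label{wreath}
The algebra $\Om(C_p\wr\zp)$ has a free pair.
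\end{prop}

\begin{proof}
Put $G=C_p\wr\zp$ and let $K_n\subseteq V$ be the group of polynomials of degree less than $n$. The union of the $K_n$ is dense in the normal subgroup $V$. By Corollary \ref{pair} it suffices to verify the hypothesis of Lemma \ref{faithful} for $K=K_n$.

Let $m=|K|$ and let $U$ be an open normal subgroup of $G$. Choose powers $q_1<\cdots<q_m$ of $p$ such that $T^{q_1}V\subseteq U$ and $q_{j+1}\geq q_j+n$. Let $\varphi_j:V\to V$ be multiplication by $T^{q_j}$. The groups $\varphi_j(K)$ consist of polynomials whose monomials lie in disjoint ranges of degrees. So they generate their direct product
\[V_0=\varphi_1(K)\times\cdots\times\varphi_m(K)\subseteq U.\]
Since $(1+T)^{q_j}=1+T^{q_j}$, conjugation by $x^{q_j}$ takes $\Sigma_K$ to
\[s_j=\sum_{h\in K}\varphi_j(h)\,h.\]
Consider the $m\times m$ matrix $A=(\varphi_j(h))_{j,h}$ over the commutative ring $\fp[V_0]$. It takes the column $(h)_{h\in K}$ to the column $(s_j)_j$. We multiply by the adjugate of $A$ and look at the entry with $h=1$. This shows that $\det A$ is an $\fp[V_0]$-linear combination of the $s_j$. So it lies in the two-sided ideal generated by $\Sigma_K$.

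On the other hand,
\[\det A=\sum_{\rho}\pm\,\varphi_1(\rho(1))\cdots\varphi_m(\rho(m)),\]
where $\rho$ runs through the bijections $\{1,\ldots,m\}\to K$. Distinct bijections give distinct elements of $V_0$, so $\det A\neq0$. Hence any open normal subgroup $N\subseteq U$ which meets the finite group $KV_0$ trivially has the required property.
\end{proof}

It is well known that wreath products detect the failure of analyticity, cf.\ \cite{sh}. We include a proof of the form of this principle which we need.

\begin{lem}\label{findwreath}
Let $G$ be finitely generated and let $N$ be a normal subgroup such that $Q=G/N$ is $p$-adic analytic and $N$ is not finitely generated. Then $C_p\wr\zp$ is a section of $G$.
\end{lem}

\begin{proof}
Since $Q$ is finitely presented, $N$ is finitely generated as a closed normal subgroup of $G$. So $M=N/\Phi(N)$ is a finitely generated $\Om(Q)$-module, and it is infinite by assumption. Let $x_1,\ldots,x_d$ be a minimal set of generators of an open uniform subgroup of $Q$.

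Suppose that $M$ is a torsion module over $\fp\kl x_i-1\kr$ for every $i$. Then $M$ is the union of the closed subgroups $\ker(x_i-1)^n$, $n\geq1$, and by Baire's theorem one of them has finite index. As $x_i-1$ acts nilpotently on the finite quotient, some power of $x_i-1$ annihilates $M$. Hence there is an $e$ such that all $x_i^{p^e}$ act trivially. These elements generate an open subgroup of $Q$, so $M$ is finite, a contradiction.

Thus there are $i$ and $y\in M$ such that $V=\fp\kl x_i-1\kr y$ is free of rank one. Let $x\in G/\Phi(N)$ be a lift of $x_i$. The group $\overline{\langle x\rangle}$ maps isomorphically onto $\overline{\langle x_i\rangle}\cong\zp$. Therefore $x$ and $y$ generate $V\rtimes\overline{\langle x\rangle}\cong C_p\wr\zp$.
\end{proof}

\begin{thm}\label{normal}
Let $G$ be a finitely generated pro-$p$ group with a normal subgroup $N$ such that $G/N$ is $p$-adic analytic and $N$ is not finitely generated. Then $\La(G)$ and $\Om(G)$ have free pairs. In particular, they contain free left ideals of infinite rank and have no classical ring of quotients.
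\end{thm}

\begin{proof}
Combine Lemma \ref{findwreath}, Propositions \ref{wreath} and \ref{sections}, and Lemma \ref{consequences}.
\end{proof}

\section{Linear groups in characteristic $p$}

\subsection{Division algebras}

Let $F=\mathbb{F}_q(\!(t)\!)$, where $q$ is a power of $p$, and let $D$ be a central division algebra of degree $n\geq2$ over $F$. Let $E=\mathbb{F}_{q^n}(\!(t)\!)$, with ring of integers $\OO_E$ and valuation $v$ normalized by $v(t)=1$. By the classification of division algebras over local fields there is a generator $\sigma$ of $\mathrm{Gal}(E/F)$ such that
\[D=\bigoplus_{i=0}^{n-1}E\pi^i,\qquad \pi^n=t,\qquad \pi y\pi^{-1}=\sigma(y)\quad(y\in E).\]
The maximal order is $\OO_D=\bigoplus\OO_E\pi^i$, and the reduced norm restricts to $N_{E/F}$ on $E$. The normal subgroups
\[G(\ell)=\SL_1(D)\cap(1+t^\ell\OO_D),\qquad \ell\geq1,\]
form a basis of neighbourhoods of $1$ in $\SL_1(D)$. For $h\in E^\times$ we put
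\[\psi(h)=h/\sigma(h),\qquad \nu(h)=v(\psi(h)-1).\]

\begin{lem}\label{layer}
The group $W=G(\ell)/G(2\ell)$ is elementary abelian. It contains a subgroup $M\cong\OO_E/t^\ell\OO_E$ with the following properties.
\begin{enumerate}
\item Conjugation by $h\in E\cap\SL_1(D)$ acts on $M$ as multiplication by $\psi(h)$.
\item $M$ meets the image of $E\cap G(\ell)$ trivially.
\end{enumerate}
\end{lem}

\begin{proof}
The map $g\mapsto g-1$ embeds $W$ into the additive group $t^\ell\OO_D/t^{2\ell}\OO_D$, compatibly with conjugation. For $y\in t^\ell\OO_E$ the reduced norm of $1+y\pi$ is
\[1-(-1)^nN_{E/F}(y)\,t\ \in\ 1+t^{2\ell}\OO_F.\]
As $E/F$ is unramified, this is the norm of an element of $1+t^{2\ell}\OO_E$. Dividing $1+y\pi$ by that element, we obtain an element of $G(\ell)$ with image $y\pi$. So the image of $W$ contains $M=t^\ell\OO_E\pi/t^{2\ell}\OO_E\pi$. Now (i) follows from $h\,y\pi\,h^{-1}=\psi(h)\,y\pi$. For (ii), note that $E\cap G(\ell)$ is mapped into the different summand $t^\ell\OO_E/t^{2\ell}\OO_E$.
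\end{proof}

\begin{lem}\label{elements}
For every even integer $s>0$ there is an $h\in E\cap G(s/2)$ with $\nu(h)=s$.
\end{lem}

\begin{proof}
All values of $\psi$ have norm one. Unless $n=p=2$, the linear independence of automorphisms shows that $(1-\sigma)^2\alpha\neq0$ for some $\alpha\in\mathbb{F}_{q^n}$. Then $h=\psi(1+\alpha t^s)$ satisfies
\[\psi(h)\equiv1+\bigl((1-\sigma)^2\alpha\bigr)t^s\pmod{t^{s+1}}.\]
If $n=p=2$, choose $\alpha\neq\sigma(\alpha)$ and put $h=\psi(1+\alpha t^{s/2})$. Then $v(h-1)=s/2$. Moreover $\sigma(h)=h^{-1}$, so that $\psi(h)-1=h^2-1=(h-1)^2$.
\end{proof}

In the next proof we shorten the support of an element of a group algebra by commutation, as in the classical intersection theorems for group rings \cite{pa1}. Each step costs a nilpotent factor. The subgroups are chosen so sparse that the product of these factors does not vanish.

\begin{prop}\label{division}
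If $G$ is an open pro-$p$ subgroup of $\SL_1(D)$, then $\Om(G)$ has a free pair.
\end{prop}

\begin{proof}
{\em Step 1: the chain of subgroups.} The integers $s_i=p^{3i}+p^{2i}$, $i\geq1$, are even. By Lemma \ref{elements} there are $h_i\in E\cap G(s_i/2)$ with $\nu(h_i)=s_i$. Fix $i_0\geq1$ so large that $h_i\in G$ for all $i>i_0$ and
\begin{equation}\label{large}
p^{2e/3}\geq pe^2\qquad\mbox{for all }e\geq3i_0.
\end{equation}
Let $K_r$ be the abelian subgroup generated by the $h_i$ with $i_0<i\leq i_0+r$.

Since $E$ has characteristic $p$, we have $\nu(h_i^c)=s_ip^{v_p(c)}$ for $0\neq c\in\zp$. The numbers
\[s_ip^k=p^e+p^{e-i},\qquad e=3i+k,\]
are pairwise distinct as $(i,k)$ varies. Therefore
\begin{equation}\label{min}
\nu\Bigl(\prod_i h_i^{c_i}\Bigr)=\min\{s_ip^{v_p(c_i)}\mid c_i\neq0\}
\end{equation}
whenever some $c_i$ is non-zero. In particular $K_r\cong\zp^r$, and the chain $K_1\subseteq K_2\subseteq\cdots$ is strictly increasing. By Corollary \ref{pair} it remains to verify the hypothesis of Lemma \ref{faithful} for $K=K_r$.

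{\em Step 2: a filtration of $K$.} Let $\nu_1<\nu_2<\cdots$ be the values of $\nu$ on $K\setminus\{1\}$, and put
\[A_j=\{h\in K\mid\nu(h)\geq\nu_j\}.\]
By \eqref{min} these are subgroups with $A_1=K$, $(A_j:A_{j+1})=p$ and $\bigcap A_j=1$. We claim that
\begin{equation}\label{gap}
\nu_{j+1}-\nu_j\geq pj\qquad\mbox{for all }j\geq 1.
\end{equation}
Write $\nu_j=p^e+p^{e-i}$ with $i\leq e/3$. Every value $p^{e'}+p^{e'-i'}\leq\nu_j$ has $1\leq i'\leq e'\leq e$, so $j\leq e^2$. Every value $p^{e'}+p^{e'-i'}\geq\nu_j$ has $e'\geq e$ and hence $e'-i'\geq 2e/3$. So $\nu_j$ and $\nu_{j+1}$ are both divisible by $p^{\lceil 2e/3\rceil}$, and \eqref{gap} follows from \eqref{large}.

{\em Step 3: shortening the support.} Let $U$ be an open normal subgroup of $G$. Choose $J$ with $A_{J+1}\subseteq U$, and then $\ell\geq\nu_{J+1}$ with $G(\ell)\subseteq U$. Put $N=G(2\ell)$ and denote images in $\bar G=G/N$ by a bar. Let $M\subseteq W\subseteq\bar G$ be as in Lemma \ref{layer}. The group $\bar K\cap W$ is the image of $K\cap G(\ell)$, so it meets $M$ trivially. Let $\mathfrak{a}$ be the two-sided ideal of $\fp[\bar G]$ generated by $\Sigma_{\bar K}$. For $\alpha\in\fp[\bar G]$ let $\tau(\alpha)\in\fp[W]$ be the part of $\alpha$ which is supported on $W$.

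For $0\leq k\leq\ell$ let $M[k]$ be the subgroup of $M$ killed by $t^k$. Let $j\leq J$, $g\in A_j\setminus A_{j+1}$ and $w\in M[\nu_{j+1}]$, and write ${}^gw=\bar gw\bar g^{-1}$. Consider the operator
\[\partial_{g,w}:\fp[\bar G]\to\fp[\bar G],\qquad \alpha\mapsto{}^gw\,\alpha-\alpha\,w.\]
It has the following properties.
\begin{enumerate}
\item[(a)] It preserves $\mathfrak{a}$, and it preserves the span of every coset of $W$.
\item[(b)] It annihilates every $y\in\bar g\bar A_{j+1}W$. Indeed, $w$ is centralized by $W$ and by $\bar A_{j+1}$, so $ywy^{-1}={}^gw$.
\item[(c)] We have $\tau(\partial_{g,w}\alpha)=w\,(c-1)\,\tau(\alpha)$, where $c={}^gw\,w^{-1}\in M$.
\end{enumerate}
In the additive notation for $M$ we have $c=(\psi(g)-1)w$, and $v(\psi(g)-1)=\nu_j$. So for fixed $g$ the element $c$ runs through all of $M[\nu_{j+1}-\nu_j]$ as $w$ varies. By \eqref{gap} this group has dimension at least $pj$ over $\fp$.

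We now start with $\Sigma_{\bar K}$. For $j=1,\ldots,J$ in turn, we apply one operator $\partial_{g,w}$ for each of the $p-1$ non-trivial cosets $gA_{j+1}$ in $A_j$. When an operator belonging to $j$ is chosen, fewer than $(p-1)j$ operators have been used before. Hence we can choose $w$ so that the corresponding $c$ is not in the subgroup generated by the earlier ones. Let $\alpha\in\mathfrak{a}$ be the result, and let $c_1,\ldots,c_m\in M$ be the linearly independent elements which have occurred.

By (a) and (b), the support is contained in $\bar A_{j+1}W$ after the operators belonging to $j$ have been applied. So $\alpha$ is supported on $\bar A_{J+1}W\subseteq U/N$. By (c), up to multiplication by an element of $W$,
\[\tau(\alpha)=\Sigma_{\bar K\cap W}\prod_{i=1}^m(c_i-1).\]
The subgroups $\bar K\cap W,\langle c_1\rangle,\ldots,\langle c_m\rangle$ generate their direct product. So this element is a tensor product of non-zero elements of their group algebras, and $\alpha\neq0$. Thus $\mathfrak{a}\cap\fp[U/N]\neq0$, as required.
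\end{proof}

\subsection{The general case}

We use the following theorem of Pink \cite[Cor.~0.5]{pi}.

\medskip
{\em Let $F$ be a local field of characteristic $p$ and $\Gamma\subseteq\GL_n(F)$ a compact subgroup. Then there are closed normal subgroups $\Gamma_3\subseteq\Gamma_2\subseteq\Gamma_1$ of $\Gamma$ such that $\Gamma/\Gamma_1$ is finite, $\Gamma_1/\Gamma_2$ is abelian, $\Gamma_3$ is soluble, and $\Gamma_2/\Gamma_3$ is topologically isomorphic to the image in $\mathbf{H}(F')$ of a compact open subgroup of $\widetilde{\mathbf{H}}(F')$. Here $F'$ is a local field of characteristic $p$, $\mathbf{H}$ is a connected adjoint semisimple group over $F'$, and $\widetilde{\mathbf{H}}$ is its simply connected covering.}

\begin{thm}\label{linear}
Let $F$ be a local field of characteristic $p$ and $G$ a closed pro-$p$ subgroup of $\GL_n(F)$ which is not soluble. Then $\La(G)$ and $\Om(G)$ have free pairs.
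\end{thm}

\begin{proof}
Apply Pink's theorem to $G$. Finite $p$-groups are soluble, so $\mathbf{H}\neq1$. The group $\widetilde{\mathbf{H}}$ is a product of Weil restrictions of absolutely almost simple, simply connected groups, and $\widetilde{\mathbf{H}}(F')\to\mathbf{H}(F')$ has finite kernel. Hence $G$ has a section $S$ which is a compact open subgroup of $\mathbf{S}(\mathbb{F}_q(\!(t)\!))$ for some $q$ and some absolutely almost simple, simply connected group $\mathbf{S}$. By Proposition \ref{sections} it suffices to find a free pair in $\Om(S)$.

If $\mathbf{S}$ is anisotropic, then it is the norm one group of a central division algebra \cite[\S4]{brt}, and Proposition \ref{division} applies.

If $\mathbf{S}$ is isotropic, then there is a homomorphism $\SL_2\to\mathbf{S}$ with finite kernel, defined over $\mathbb{F}_q(\!(t)\!)$ \cite[7.2]{bot}. So a compact open subgroup of $\SL_2(\mathbb{F}_q(\!(t)\!))$ embeds into $S$. For large $m$ this subgroup contains
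\[\begin{pmatrix}1&t^m\\0&1\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix},\qquad y=1+t^m.\]
These two matrices generate $\fp\kl y^2-1\kr\,t^m\rtimes\zp\cong C_p\wr\zp$. We conclude by Propositions \ref{wreath} and \ref{sections}.
\end{proof}

\section{The Ore condition}

We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a finitely generated pro-$p$ group which has a finite subnormal series of closed subgroups whose factors are abelian or linear. Let $R$ be $\La(G)$ or $\Om(G)$. The following are equivalent:
\begin{enumerate}
\item $G$ is $p$-adic analytic.
\item $R$ has a classical left ring of quotients.
\item $R$ has finite uniform dimension as a left module.
\item Every $R$-module with a finite free resolution has non-negative Euler characteristic.
\item There is no injective homomorphism of left modules $R^2\to R$.
\end{enumerate}
If these conditions fail, then $R$ contains a free left ideal of infinite rank.
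\end{thm}

\begin{proof}
That (i) implies the other conditions is classical, and we recall the argument. Let $U$ be an open normal uniform subgroup, $R_0\subseteq R$ its completed group algebra, and $Q_0$ the skew field of fractions of $R_0$. Then $R$ is a crossed product of $R_0$ with the finite group $G/U$. So $R$ is Noetherian, which gives (iii). The set $R_0\setminus\{0\}$ is a left and right Ore set of regular elements of $R$, and the localization of $R$ at this set is a crossed product of $Q_0$ with $G/U$ \cite[Lemma 37.7]{pa2}. This ring is Artinian. Regular elements of $R$ remain regular in it and hence become units, which gives (ii). If $M$ has a finite free resolution over $R$, then
\[(G:U)\,\chi(M)=\dim_{Q_0}(Q_0\otimes_{R_0}M)\geq0,\]
which gives (iv). Finally, (iii) implies (v) by Lemma \ref{consequences}.

By Lemma \ref{consequences} and Proposition \ref{sections}, all the remaining assertions follow once we show that $G$ is analytic if $\Om(G)$ has no free pair. Assume that it has none. Then the same is true for every section of $G$. By Theorem \ref{linear}, the factors of the given series which are linear in characteristic $p$ are soluble. The factors which are linear in characteristic $0$ are analytic. After refining the series we may therefore assume that
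\[G=G_0\supseteq G_1\supseteq\cdots\supseteq G_m=1\]
has factors which are abelian or analytic.

We use induction on $m$, the case $m=0$ being trivial. Since $G$ is finitely generated, $G/G_1$ is analytic in either case. By Theorem \ref{normal} the group $G_1$ is finitely generated. So $G_1$ is analytic by induction, and hence so is $G$.
\end{proof}

\begin{rem}
Finite generation cannot be omitted, as the commutative algebras of abelian groups of infinite rank show.
\end{rem}

For torsion-free groups in our class, the existence of a skew field of fractions thus forces the strongest of the usual regularity properties.

\begin{cor}
Let $G$ be as in Theorem \ref{main} and torsion-free. Then $\La(G)$ is a left Ore domain if and only if it is an Auslander regular ring, and this happens if and only if $G$ is $p$-adic analytic.
\end{cor}

\begin{proof}
If $G$ is analytic and torsion-free, then $\La(G)$ is a Noetherian domain by Neumann \cite{ne} and Auslander regular by Venjakob \cite[Thm.~3.26]{ve}. Conversely, an Ore domain satisfies condition (ii) of the theorem. An Auslander regular ring is Noetherian by definition and so satisfies (iii).
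\end{proof}

\begin{cor}
The ring $\La(\zp\wr\zp)$ is a domain which is neither left nor right Ore. If $G$ is a free soluble pro-$p$ group of rank at least $2$ and derived length at least $2$, then $\La(G)$ and $\Om(G)$ have no classical ring of quotients.
\end{cor}

\begin{proof}
The group $\zp\wr\zp=\zp\kl T\kr\rtimes\zp$ is the inverse limit of the torsion-free analytic groups $(\zp\kl T\kr/T^n)\rtimes\zp$. By \cite{ne} its algebra is an inverse limit of domains, hence a domain. All the groups in the statement have $C_p\wr\zp$ as a quotient. So Propositions \ref{wreath} and \ref{sections} and Lemma \ref{consequences} apply.
\end{proof}

We end with the Galois groups mentioned in the introduction. Let $p$ be odd, $k$ a number field and $k_\infty$ its cyclotomic $\zp$-extension. Let $M_\infty$ be the maximal abelian pro-$p$ extension of $k_\infty$ which is unramified outside $p$, and put $X=\mathrm{Gal}(M_\infty/k_\infty)$.

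\begin{cor}\label{arith}
The ring $\La(\mathrm{Gal}(M_\infty/k))$ has a classical ring of quotients if and only if $k$ is totally real and the $\mu$-invariant of $X$ is zero.
\end{cor}

\begin{proof}
By Iwasawa \cite{iw}, $X$ is a finitely generated $\La(\mathrm{Gal}(k_\infty/k))$-module whose rank is the number of complex places of $k$. So $\mathrm{Gal}(M_\infty/k)$ is a finitely generated metabelian pro-$p$ group. It is analytic if and only if $X$ is finitely generated over $\zp$, that is, if and only if both the rank and the $\mu$-invariant of $X$ vanish. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
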